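# Blind deconvolution from O(K+N) samples, without incoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ahmed–Recht–Romberg model of blind deconvolution, a filter from a known $K$-dimensional subspace is convolved with a signal from a Gaussian $N$-dimensional subspace. About $K+N$ samples determine both. The known guarantees for efficient algorithms need more, by logarithmic factors and by a coherence factor that can be as large as $K$. We remove both losses. A polynomial-time algorithm succeeds for an arbitrary filter subspace and an arbitrary filter in it, as soon as the number of nonzero samples is a constant times the number necessary for identifiability. The central step adapts the hyperbolic relaxation that Ahmed, Aghasi and Hand introduced for phaseless measurements.

## 1. The problem and the result

In the Fourier domain, the model of [3] is
$$y_\ell=w_\ell x_\ell\quad(1\le \ell\le L),\qquad w=Bh,\qquad x=Cm. \tag{1}$$
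Here $B\in\mathbb C^{L\times K}$ is deterministic of rank $K$, and $C\in\mathbb C^{L\times N}$ has independent standard complex Gaussian entries. Their rows are $b_\ell^*$ and $c_\ell^*$. Given $(B,C,y)$, we must recover $(h,m)$ up to the scaling $(\alpha h,\alpha^{-1}m)$. The standard example is a filter with $K$ taps, for which $B$ consists of the first $K$ columns of the Fourier matrix.

### Previous results

For generic subspaces, $L>K+N$ samples identify a given pair (Li, Lee and Bresler [13]). Kech and Krahmer [11] found the exact threshold $2(K+N)-4$ for identifying all pairs. These results give no efficient algorithm.

The algorithmic guarantees depend on coherence parameters, defined for $B^*B=I$ by
$$\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|^2,\qquad \mu_h^2=L\,\frac{\|w\|_\infty^2}{\|w\|_2^2}.$$

| Work | Matrix $B$ | Sufficient order of $L$ |
|---|---|---|
| Ahmed, Recht, Romberg [3]; see also [10] | deterministic | $(\mu_{\max}^2K+\mu_h^2N)\log^3L$, with a further technical coherence term |
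| Li, Ling, Strohmer, Wei [14]; see also [9] | partial Fourier | $\mu_h^2(K+N)\log^2L$ |
| Ma et al. [16]; Chen et al. [6] (both with $K=N$) | partial Fourier | $\mu_h^2K\log^9L$ |
| Charisopoulos et al. [5] (real case) | also Gaussian | $K+N$ |

For the box blur $h=(1,\dots,1)$ one has $\mu_h^2=K$. The bounds for deterministic $B$ then exceed $KN$, the dimension of the lifted linear system.

Ling and Strohmer [15] ask whether $\mu_h$ is necessary, and observe that it does affect their semidefinite program. Krahmer and Stöger [12] note numerical evidence that it may be necessary there. Chen et al. [6] describe incoherence as crucial for tractable estimation, and expect the logarithms to be hard to remove by their method. To my knowledge, no efficient algorithm was known to work with $L=O(K+N)$ for partial Fourier $B$, even when $\mu_h=O(1)$.

### The new result

For $w\neq0$, put
$$n=|\operatorname{supp}w|,\qquad d=\dim\{g\in\mathbb C^K:\operatorname{supp}Bg\subseteq\operatorname{supp}w\}\le K .$$

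**Theorem.** There are absolute constants $\Gamma,c>0$ and a randomized algorithm with the following property. Fix any $B$ of rank $K$ and any nonzero $h,m$ such that
$$n\ge\Gamma(d+N).$$
Let $e^{-cn^{1/3}}\le\eta\le\frac12$ and $0<\zeta\le\frac12$. On input $(B,C,y,\eta,\zeta)$, the algorithm uses $\operatorname{poly}(L,1/\eta,\log(1/\zeta))$ arithmetic operations. With probability at least $1-\eta$ over $C$ and its own coins, it returns $(\hat h,\hat m)$ such that, for some $\alpha\ne0$,
$$\|\alpha\hat m-m\|\le\zeta\|m\|,\qquad |\alpha^{-1}(B\hat h)_\ell-w_\ell|\le\zeta|w_\ell|\quad\text{for all }\ell .$$

The sample condition is optimal up to $\Gamma$ **for every $B$ and $h$**. Indeed, restricted to the $d$-dimensional space above, (1) is a polynomial map $\mathbb C^{d+N}\to\mathbb C^n$. Its fibre through $(h,m)$ has dimension at least $d+N-n$, whereas the scaling class is a curve. So $(h,m)$ is not identifiable if $n<d+N-1$.

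**Corollary.** For a filter with $K$ taps, $L\ge(\Gamma+1)(K+N)$ samples suffice, whatever the nonzero filter is.

*Proof.* A nonzero polynomial of degree less than $K$ has fewer than $K$ roots, so $n>L-K$. ∎

The theorem concerns noiseless data and, as in [3, 14], a fixed pair $(h,m)$. Operations are exact real arithmetic, including square roots and comparisons. The constants, including the exponent of $1/\eta$, are large and have not been optimized.

### Method and credit

Dividing row $\ell$ of $B$ by $y_\ell$ shows that $(1/x_\ell)_\ell$ lies in a known subspace. The profile of $w$ no longer appears in this vector. However, $\mathbb E|x_\ell|^{-2}=\infty$, so we want to discard the rows where $x_\ell$ is tiny. A small $y_\ell$ does not reveal which factor is small. We therefore first learn most of the $|w_\ell|$ up to a constant factor.

For this we drop the phases and use the idea of Ahmed, Aghasi and Hand [2], which builds on [1]. After lifting, $|y_\ell|^2$ is a product of two nonnegative quantities. Positivity selects one branch of a hyperbola, and the region above that branch is convex. In [2] this solves a phaseless problem with two Gaussian subspaces. We use it for arbitrary $B$, with a new objective built from leverage scores. Sampling and reweighting by leverage scores come from numerical linear algebra [7, 19].

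The last stage replaces the hyperbola by its tangent and uses a small-ball estimate [18], as does the proof in [2]. It is an $\ell_1$ Gauss–Newton iteration in the spirit of [5, 8].

## 2. Preliminaries

Almost surely $\operatorname{supp}y=\operatorname{supp}w$. The algorithm can therefore delete the zero rows and restrict to the $d$-dimensional space above. From now on $B$ is $n\times d$ and every $w_\ell$ is nonzero. By rescaling, assume $\|m\|=1$. Define
$$t_\ell=|x_\ell|^2,\qquad a_\ell=b_\ell/\overline{y_\ell},\qquad \beta_\ell=b_\ell/\overline{w_\ell}.$$
The $t_\ell$ are independent $\mathrm{Exp}(1)$ variables. The $a_\ell$ are known. The $\beta_\ell$ are deterministic and appear only in the analysis. We have
$$\beta_\ell^*h=1,\qquad a_\ell^*g=\beta_\ell^*g/x_\ell,\qquad a_\ell a_\ell^*=\beta_\ell\beta_\ell^*/t_\ell .$$

**Constants.** Set $\kappa=10^{-4}$ and $\gamma=10^{-9}$. Choose $\delta>0$ so small that, with $\Lambda=2+2\log(1/\delta)$ and $A=3\Lambda+1$,
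$$8\delta/\kappa^2<\kappa\sqrt\delta,\qquad 16A\sqrt\delta\le\kappa^2. \tag{2}$$
Then choose sufficiently small constants $\rho\le\gamma^2$, $\varepsilon\le\delta$ and $c_1\le\delta$, in that order. Finally take $\Gamma$ large. Thus $d+N\le\varepsilon n$, and $n$ is as large as we need. Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $c_1$ or $\Gamma$.

We use symmetrization, the contraction inequality and the following standard facts [4, 20].

* **Chernoff.** A sum of independent variables in $[0,\Delta]$, with total mean at most $\mu$, exceeds $3\mu$ with probability at most $e^{-\mu/\Delta}$.
* **Bounded differences.** If changing one of at most $n$ independent variables changes $f$ by at most $\Delta$, then $\mathbb P(f>\mathbb Ef+s)\le e^{-2s^2/(n\Delta^2)}$.
* **Gaussian norm.** A standard complex Gaussian $p\times q$ matrix has norm at most $2(\sqrt p+\sqrt q+s)$ with probability at least $1-2e^{-s^2}$.

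**Lemma 1 (uniform counting).** Let $P_1,\dots,P_n$ be independent random real polynomials of degree at most 6 on $\mathbb R^D$, where $2\le D\le4\varepsilon n$. With probability $1-e^{-\Omega(n)}$, for all $\theta\in\mathbb R^D$ simultaneously, $\#\{\ell:P_\ell(\theta)\ge0\}$ is within $\kappa n/2$ of its expectation.

*Proof.* The polynomials have at most $(300n/D)^D$ sign patterns [17, §6.2]. By symmetrization and the maximal inequality for a finite class, the expected maximal deviation is $O(\sqrt{nD\log(300n/D)})$. This is at most $\kappa n/4$ for small $\varepsilon$. Now apply bounded differences. ∎

## 3. Finding a good set of rows

Call $T\subseteq[n]$ **good** if
$$|T|\ge n/5\qquad\text{and}\qquad\sum_{\ell\in T}|x_\ell|^{-2}\le400n .$$

**Proposition 2.** Let $1\le k\le c_1n^{1/3}$. Run the trial below $\lceil k4^{3k/\delta}\rceil$ times independently. With probability $1-O(e^{-k})$, some trial returns a good set.

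### One trial

A trial uses only $B$ and the magnitudes $|y_\ell|$.

**Step 0.** Assign each index independently and uniformly to one of $I_0,I_1,I_2,I_3$, and discard $I_0$. Let $U=\operatorname{span}\{b_\ell:\ell\in I_1\}$, and let $J_i=\{\ell\in I_i:b_\ell\in U\}$ for $i=2,3$. The matrices below, and their inverses, act on $U$ and are extended by zero on $U^\perp$.

**Step 1.** Let $S=\sum_{\ell\in I_1}a_\ell a_\ell^*$. For $\ell\in I_1$, put
$$\tau_\ell=a_\ell^*S^{-1}a_\ell,\qquad \omega_\ell=\min\{1,\tau_\ell(1-\tau_\ell)/\delta\}.$$
Set $Q_1=\sum_{\ell\in I_1}(\omega_\ell+1/n)\,a_\ell a_\ell^*$.

**Step 2.** Let $\nu=\lceil n^{1/3}\rceil$ and $\theta_\ell=\delta^{-1/2}b_\ell^*Q_1^{-1}b_\ell$. Set
$$Q_2=\sum_{\ell\in J_2}\sum_{j=0}^2\mathbf 1\{|y_\ell|^2\le\nu^j\theta_\ell\}\frac{b_\ell b_\ell^*}{\nu^j\theta_\ell},\qquad Q=Q_1/A+Q_2 .$$

**Step 3 (hyperbolic relaxation).** Find $H\succeq0$ and $r_\ell\ge0$ such that
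$$(b_\ell^*Hb_\ell)\,r_\ell\ge|y_\ell|^2\quad(\ell\in J_2),\qquad \operatorname{tr}(QH)+\sum_{\ell\in J_2}r_\ell\le13n. \tag{3}$$
This is a convex problem. Section 5 gives a deterministic solver that succeeds whenever (3) is feasible with $12n$ in place of $13n$. If the solver fails, abandon the trial.

**Step 4.** Return
$$T=\{\ell\in J_3:\ \kappa^7\,b_\ell^*Hb_\ell\le|y_\ell|^2\le\kappa^{-7}\,b_\ell^*Hb_\ell\}.$$

Steps 1 and 2 build a substitute $Q$ for the unknown matrix $\sum_\ell\beta_\ell\beta_\ell^*$. Step 3 then gives $b_\ell^*Hb_\ell\asymp|w_\ell|^2$ for most $\ell$. The rest of this section proves this.

### 3.1 Choosing the trial to analyse

Let $t_0=k/(\delta n)$, so that $1/n\le t_0\le n^{-2/3}$. Let $F=\{\ell:t_\ell<t_0\}$. By Chernoff, $|F|\le3k/\delta\le 3n^{1/3}$ except with probability $e^{-k}$. In that case, some trial has $F\subseteq I_0$, except with probability $e^{-k}$.

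Condition on $F$ and on the labels of its elements in all trials. Consider the first trial with $F\subseteq I_0$. Its labels outside $F$ are still independent and uniform. The variables $t_\ell$, $\ell\notin F$, are independent of the labels and of each other, with law $t_0+\mathrm{Exp}(1)$. In particular, **they are at least $t_0$ and have density at most 1**. We use this conditional law for the rest of Section 3.

Write $I=I_1\cup I_2\cup I_3$. Standard tail bounds give, with probability $1-e^{-\Omega(n)}$,
$$|I_3|\ge0.24n,\qquad \sum_{\ell\in I}t_\ell\le2n,\qquad \#\{\ell\in I:t_\ell<\kappa\}\le2\kappa n. \tag{4}$$

### 3.2 Transfer between blocks

A positive semidefinite matrix has $d^2$ parameters. Nevertheless, $O(d)$ rows determine the rough distribution of its values on the other rows.

**Lemma 3.** With probability $1-e^{-\Omega(n)}$ over the labels, the following holds. For all $X\succeq0$, $\lambda>0$ and $i,j\in\{1,2,3\}$, the numbers $q_\ell=\beta_\ell^*X\beta_\ell$ satisfy
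$$\#\{\ell\in I_j:q_\ell\ge\lambda\}\le3\,\#\{\ell\in I_i:q_\ell\ge\kappa\lambda\}+9\kappa n,$$
$$\#\{\ell\in I_j:q_\ell\le\lambda\}\le3\,\#\{\ell\in I_i:q_\ell\le\lambda/\kappa\}+9\kappa n.$$
Moreover, $|I_i\setminus J_i|\le\kappa n$ for $i=2,3$.

*Proof.* Apply Lemma 1 to the polynomials equal to $|\beta_\ell^*g|^2-1$ for $\ell\in I_i$ and to $-1$ otherwise. It follows that, for all $g\in\mathbb C^d$, the three counts
$$\#\{\ell\in I_i:|\beta_\ell^*g|\ge1\},\qquad i=1,2,3,$$
differ by at most $\kappa n$.

Taking $g=h$ shows that the block sizes differ by at most $\kappa n$. Taking a large generic $g\in U^\perp$ makes the count for $I_1$ zero and the others $|I_i\setminus J_i|$. This proves the last assertion.

By scaling assume $\lambda=1$, and average the counts over $g\sim\mathcal{CN}(0,X)$. We have $\mathbb P(|\beta_\ell^*g|\ge1)=\phi(q_\ell)$, where $\phi(q)=e^{-1/q}$ and $\phi(0)=0$. Hence the block sums of $\phi(q_\ell)$ differ by at most $\kappa n$, and those of $1-\phi(q_\ell)$ by at most $2\kappa n$. Both inequalities now follow from
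$$\tfrac13\mathbf 1\{q\ge1\}\le\phi(q)\le\mathbf 1\{q\ge\kappa\}+\kappa,$$
$$\tfrac13\mathbf 1\{q\le1\}\le1-\phi(q)\le\mathbf 1\{q\le1/\kappa\}+\kappa .\qquad∎$$

For the rest of Section 3, replace $h$ by its projection onto $U$. We still have $\beta_\ell^*h=1$ on $I_1\cup J_2\cup J_3$.

### 3.3 The matrix $Q_1$

**Lemma 4.** Deterministically,
$$\sum_{\ell\in I_1:\ \tau_\ell\le1/2}a_\ell^*Q_1^{-1}a_\ell\le2(d+\delta n)\le4\delta n.$$

*Proof.* The matrix $P_{j\ell}=a_j^*S^{-1}a_\ell$, indexed by $I_1$, is an orthogonal projection. Its diagonal is $\tau$ and its trace is at most $d$. Since $a_\ell=\sum_jP_{j\ell}a_j$, Cauchy–Schwarz gives
$$a_\ell^*Q_1^{-1}a_\ell=\sup_{0\ne g\in U}\frac{|a_\ell^*g|^2}{g^*Q_1g}\le\sum_j\frac{|P_{j\ell}|^2}{\omega_j+1/n}.$$
For each $j$,
$$\sum_{\ell:\ \tau_\ell\le1/2}|P_{j\ell}|^2\le2\tau_j(1-\tau_j).$$
If $\tau_j\le\frac12$, this holds because the sum over all $\ell$ equals $\tau_j$. Otherwise the term $\ell=j$ is absent, and the sum is at most $\tau_j-\tau_j^2$.

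Finally, $\tau_j(1-\tau_j)/(\omega_j+1/n)\le\tau_j+\delta$. Sum over $j$. ∎

**Lemma 5.** Given the labels, $h^*Q_1h\le An$ with probability at least $1-e^{-k}$.

*Proof.* Put $Z=\sum_{\ell\in I_1}\omega_\ell/t_\ell$. Then $h^*Q_1h\le Z+1/t_0\le Z+n$, so it suffices to show $Z\le3\Lambda n$.

Fix all variables except $t_\ell$, and let $\mathbb E_\ell$ denote expectation over $t_\ell$. If $\beta_\ell$ is outside the span of the other rows of $I_1$, then $\tau_\ell=1$ and $\omega_\ell=0$. Otherwise the Sherman–Morrison formula gives $\tau_\ell=\sigma/(\sigma+t_\ell)$, where $\sigma>0$ does not depend on $t_\ell$. In that case
$$\mathbb E_\ell\frac{\omega_\ell}{t_\ell}\le\int_0^\infty\min\Big\{1,\frac{t}{\delta\sigma},\frac{\sigma}{\delta t}\Big\}\frac{dt}t=\Lambda .$$

When $t_\ell$ increases, every $\tau_j$ with $j\ne\ell$ is nondecreasing, and $\sum_j\tau_j=\dim U$ stays fixed. The total change of these $\tau_j$ is therefore at most 1. Each $\omega_j$ is $\delta^{-1}$-Lipschitz in $\tau_j$. So changing $t_\ell$ changes $Z$ by at most
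$$\frac1{\delta t_0}+\frac1{t_0}\le\Delta:=\frac{2n}k .$$

For $\lambda\ge0$, these two facts give
$$\mathbb E_\ell\Big[\frac{\omega_\ell}{t_\ell}e^{\lambda Z}\Big]\le\Lambda\sup_{t_\ell\ge t_0}e^{\lambda Z}\le\Lambda e^{\lambda\Delta}\,\mathbb E_\ell e^{\lambda Z}.$$
Taking expectations and summing over $\ell$ yields $\frac{d}{d\lambda}\log\mathbb Ee^{\lambda Z}\le\Lambda ne^{\lambda\Delta}$. Hence $\log\mathbb Ee^{Z/\Delta}\le(e-1)\Lambda n/\Delta$. By Markov's inequality,
$$\mathbb P(Z>3\Lambda n)\le e^{-\Lambda n/\Delta}\le e^{-k}.\qquad∎$$

Define
$$p_\ell=\beta_\ell^*Q_1^{-1}\beta_\ell,\qquad s_\ell=\frac{p_\ell}{\sqrt\delta}=\frac{\theta_\ell}{|w_\ell|^2},\qquad J=\{\ell\in J_2:s_\ell<1\}.$$
Assume (4) and the event of Lemma 3. Within $I_1$:

* at most $2d\le\kappa n$ indices have $\tau_\ell>\frac12$;
* by Lemma 4, at most $\kappa n$ others have $a_\ell^*Q_1^{-1}a_\ell>4\delta/\kappa$;
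* by (4), at most $\kappa n$ have $t_\ell>2/\kappa$.

Every remaining index has $p_\ell=t_\ell\,a_\ell^*Q_1^{-1}a_\ell\le8\delta/\kappa^2<\kappa\sqrt\delta$. By Lemma 3, at most $18\kappa n$ indices of $I_2$ have $p_\ell\ge\sqrt\delta$. Therefore
$$|I_2\setminus J|\le19\kappa n. \tag{5}$$

### 3.4 The matrix $Q$

**Lemma 6.** Condition on the labels and on $(t_\ell)_{\ell\in I_1}$, and suppose $h^*Q_1h\le An$. With probability at least $1-e^{-k}-e^{-\Omega(n^{1/3})}$:

(a) $h^*Qh\le10n$.

(b) Every $g\in U$ with $g^*Qg\le n$ satisfies $\#\{\ell\in J:|\beta_\ell^*g|\ge2/\kappa\}\le\kappa n$.

*Proof.* The conditioning fixes $Q_1$, $J$ and all $s_\ell$. We can write
$$Q_2=\sum_{\ell\in J_2}\sum_{j=0}^2\frac{\mathbf 1\{t_\ell\le\nu^js_\ell\}}{\nu^js_\ell}\,\beta_\ell\beta_\ell^* .$$

(a) The rows contribute independently to $h^*Q_2h$. Each contribution has mean at most 3 and size at most $3/t_0$. By Chernoff, $h^*Q_2h\le9n$ except with probability $e^{-nt_0}\le e^{-k}$.

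(b) For $\ell\in J$, Cauchy–Schwarz gives $1=|\beta_\ell^*h|^2\le p_\ell An$. By (2), $1/n\le s_\ell<1$. We can therefore choose $q_\ell\in\{s_\ell,\nu s_\ell,\nu^2s_\ell\}$ with $1/\nu\le q_\ell\le1$.

Let $\xi_\ell=\mathbf 1\{t_\ell\le q_\ell\}$. Since $t_0\le q_\ell/2$, we have $q_\ell/3\le\mathbb E\xi_\ell\le q_\ell$. Put $\psi(u)=\min\{u^2,\kappa^{-2}\}$, which is $(2/\kappa)$-Lipschitz, and
$$W(g)=\sum_{\ell\in J}\frac{\xi_\ell}{q_\ell}\,\psi(\operatorname{Re}\beta_\ell^*g).$$
Then
$$W(g)\le g^*Q_2g,\qquad \mathbb EW(g)\ge\frac13\sum_{\ell\in J}\psi(\operatorname{Re}\beta_\ell^*g).$$

Let $D$ be the supremum of $\mathbb EW(g)-W(g)$ over the fixed ellipsoid $\mathcal E=\{g\in U:g^*Q_1g\le An\}$. With independent random signs $\epsilon_\ell$, symmetrization and contraction give
$$\mathbb ED\le\frac4\kappa\,\mathbb E\sup_{g\in\mathcal E}\sum_{\ell\in J}\epsilon_\ell\frac{\xi_\ell}{q_\ell}\operatorname{Re}\beta_\ell^*g\le\frac4\kappa\sqrt{An}\Big(\sum_{\ell\in J}\frac{p_\ell}{q_\ell}\Big)^{1/2}\le n .$$
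The last step uses $p_\ell/q_\ell\le\sqrt\delta$ and (2). Changing one $\xi_\ell$ changes $D$ by at most $\nu/\kappa^2$. So $D\le2n$ except with probability $e^{-2\kappa^4n/\nu^2}=e^{-\Omega(n^{1/3})}$.

Now let $g^*Qg\le n$. Then $g\in\mathcal E$ and $W(g)\le n$, so $\sum_{J}\psi(\operatorname{Re}\beta_\ell^*g)\le9n$. Thus at most $9\kappa^2n$ indices of $J$ have $|\operatorname{Re}\beta_\ell^*g|\ge1/\kappa$. The same argument for $ig$ handles the imaginary parts, and $18\kappa^2\le\kappa$. ∎

### 3.5 Proof of Proposition 2

Assume (4) and the events of Lemmas 3, 5 and 6. The point $H=hh^*$, $r_\ell=t_\ell$ satisfies (3) with $12n$ in place of $13n$. So Step 3 returns some solution $(H,r)$. Put
$$\pi_\ell=\beta_\ell^*H\beta_\ell=b_\ell^*Hb_\ell/|w_\ell|^2 .$$

*Most $\pi_\ell$ are not small.* The hyperbolic constraints say that $\pi_\ell r_\ell\ge t_\ell$ on $J_2$. Within $I_2$, at most $\kappa n$ indices lie outside $J_2$, at most $\kappa n$ have $r_\ell>13/\kappa$, and at most $2\kappa n$ have $t_\ell<\kappa$. All others have $\pi_\ell\ge\kappa^2/13>\kappa^3$. Lemma 3 gives
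$$\#\{\ell\in I_3:\pi_\ell\le\kappa^4\}\le21\kappa n. \tag{6}$$

*Most $\pi_\ell$ are not large.* Draw $g\sim\mathcal{CN}(0,\kappa^2H)$. Since $\mathbb E\,g^*Qg\le13\kappa^2n$, we have $g^*Qg>n$ with probability at most $\kappa$. By Lemma 6(b),
$$\mathbb E_g\,\#\{\ell\in J:|\beta_\ell^*g|\ge2/\kappa\}\le2\kappa n.$$
An index with $\pi_\ell\ge\kappa^{-5}$ is counted with probability at least $e^{-4\kappa}\ge\frac12$. So $J$ contains at most $4\kappa n$ such indices. By (5), $I_2$ contains at most $23\kappa n$. Lemma 3 gives
$$\#\{\ell\in I_3:\pi_\ell\ge\kappa^{-6}\}\le78\kappa n. \tag{7}$$

*The set $T$ is large.* We have $T=\{\ell\in J_3:\kappa^7\pi_\ell\le t_\ell\le\kappa^{-7}\pi_\ell\}$. It contains every $\ell\in J_3$ with $\kappa^4<\pi_\ell<\kappa^{-6}$ and $\kappa\le t_\ell\le1/\kappa$. By (4), (6), (7) and $|I_3\setminus J_3|\le\kappa n$,
$$|T|\ge0.24n-104\kappa n\ge n/5.$$

*The reciprocals on $T$ are controlled.* Condition only on the labels and on $(t_\ell)_{\ell\in I_1\cup I_2}$, which determine $H$. The variables $\mathbf 1\{\ell\in T\}/t_\ell$, $\ell\in J_3$, are then independent and at most $1/t_0$. If $\pi_\ell=0$, the variable vanishes. Otherwise its mean is at most
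$$\int_{\kappa^7\pi_\ell}^{\kappa^{-7}\pi_\ell}\frac{dt}t=14\log(1/\kappa)<130,$$
whatever the value of $\pi_\ell$. By Chernoff, their sum is at most $390n$ except with probability $e^{-k}$.

For small $c_1$, all the failure probabilities add up to $O(e^{-k})$. ∎

## 4. Recovery from a good set

For each returned set $T$ with $|T|\ge n/5$, do the following. A subscript $T$ denotes restriction to the rows in $T$.

**Step 5.** Let $\Pi$ be the orthogonal projection of $\mathbb C^T$ onto $\{(\overline{a_\ell^*g})_{\ell\in T}:g\in\mathbb C^d\}$. Find a unit vector $m_0$ with $\|\Pi C_Tm_0\|\ge(1-\varepsilon)\|\Pi C_T\|$.

**Step 6.** Given $m_j$, put $z=Cm_j$ and
$$\Phi_j(g,m')=\sum_{\ell\in T}\frac{|z_\ell^2\,a_\ell^*g+c_\ell^*m'-2z_\ell|}{1+|z_\ell|}.$$
Let $(g_{j+1},m_{j+1})$ minimize $\Phi_j$ within a factor 2, subject to $m_0^*m'=1$.

The numerator comes from the equation $z^2v+x=2z$ of the tangent to the hyperbola $vx=1$ at $(1/z,z)$.

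**Lemma 7.** With probability $1-e^{-\Omega(n)}$, the following hold.

(a) $\|C\|\le3\sqrt n$, and $\|C_R\|\le\gamma\sqrt n$ for every set $R$ of at most $9\rho n$ rows.

(b) For all $g,m'$ and all unit $f$ with $|m^*f|\le\frac12$,
$$\#\{\ell:|(\beta_\ell^*g)(c_\ell^*m')^2+(c_\ell^*m)(c_\ell^*f)|\le\tfrac1{200}\}\le n/20.$$

(c) For all $g,m'$ and all unit $f\perp m'$,
$$\#\{\ell:|(\beta_\ell^*g)(c_\ell^*m')-c_\ell^*f|\le\tfrac12\}\le n/3.$$

*Proof.* (a) Use the Gaussian norm bound with $s=\gamma\sqrt n/4$, and a union bound over the at most $(e/9\rho)^{9\rho n}$ sets $R$. This works once $\rho$ and $\varepsilon$ are small.

(b) Fix the parameters and $\ell$. The expression equals $\xi^{\mathsf T}M\xi$, where $\xi=\overline{c_\ell}$ is standard complex Gaussian and
$$M=(\beta_\ell^*g)\,m'm'^{\mathsf T}+\tfrac12(mf^{\mathsf T}+fm^{\mathsf T}).$$
The second summand has singular values $(1\pm|m^*f|)/2$, and the first has rank at most one. Hence $\|M\|\ge\frac14$.

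By the Takagi factorization, the expression has the law of $\sum_i\sigma_i\xi_i^2$ with $\sigma_1=\|M\|$. Given $\xi_2,\xi_3,\dots$, this equals $\sigma_1(\xi_1-r)(\xi_1+r)$ for some $r\in\mathbb C$. If its modulus is at most $1/200$, then $\xi_1$ lies in one of two discs of squared radius $1/50$. The density of $\xi_1$ is at most $1/\pi$, so this has probability at most $0.04$.

The squared modulus is a polynomial of degree at most 6 in the $2d+4N$ real coordinates of $(g,m',f)$. Lemma 1 gives the uniform claim.

(c) The standard Gaussian $c_\ell^*f$ is independent of $c_\ell^*m'$. Each event therefore has probability at most $\frac14$. Apply Lemma 1 again. ∎

**Proposition 8.** Outside an event of probability $e^{-\Omega(n)}$, the following holds whenever some trial returns a good set. For the first good set, $m_0^*m\ne0$, and $m^\natural=m/(m_0^*m)$ satisfies
$$\|m_j-m^\natural\|\le2^{-j}\rho\qquad\text{for all }j\ge0.$$

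*Proof.* **Initialization.** Write $C=xm^*+G$ with $G=C(I-mm^*)$. The first good set $T$ and its projection $\Pi$ depend only on $x$ and the coins. They are therefore independent of $G$. Since $\operatorname{rank}\Pi\le d$, we have $\|\Pi G_T\|\le6\sqrt{\varepsilon n}$ except with probability $2e^{-\varepsilon n}$.

The range of $\Pi$ contains $(1/\overline{x_\ell})_{\ell\in T}$. This vector has norm at most $20\sqrt n$, and its inner product with $x_T$ is $|T|$. Thus $\|\Pi x_T\|\ge\sqrt n/100$. Also,
$$(1-\varepsilon)\|\Pi x_T\|\le\|\Pi C_Tm_0\|\le|m^*m_0|\,\|\Pi x_T\|+6\sqrt{\varepsilon n}.$$
So $|m^*m_0|\ge1-\varepsilon-600\sqrt\varepsilon$. For small $\varepsilon$,
$$\|m^\natural-m_0\|^2=|m^*m_0|^{-2}-1\le\rho^2 .$$

Put $h^\natural=(m_0^*m)h$, $x^\natural=Cm^\natural$ and $v_\ell=a_\ell^*h^\natural=1/x_\ell^\natural$. Then $\|v_T\|\le20\sqrt n$, and $(h^\natural,m^\natural)$ is feasible in Step 6. From now on assume the event of Lemma 7, and suppose that $e_j:=\|m_j-m^\natural\|\le\rho$.

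**The true pair has a small residual.** Let $u=z-x^\natural$, so $\|u\|\le3e_j\sqrt n$. Direct substitution gives
$$\Phi_j(h^\natural,m^\natural)=\sum_{\ell\in T}\frac{|v_\ell||u_\ell|^2}{1+|z_\ell|}.$$
By Cauchy–Schwarz, the rows with $|u_\ell|\le\sqrt\rho$ contribute at most $60\sqrt\rho\,e_jn$.

The other rows form a set $R$ with $|R|\le9\rho n$. Since $|u_\ell|\le|z_\ell|+|x^\natural_\ell|$, each of their terms is at most $(|v_\ell|+1)|u_\ell|$. By Lemma 7(a), they contribute at most $21\sqrt n\,\|u_R\|\le21\gamma e_jn$. As $\sqrt\rho\le\gamma$,
$$\Phi_j(h^\natural,m^\natural)\le100\gamma\,e_jn. \tag{8}$$

**Small residuals force a small error.** Suppose $e_{j+1}>0$, and write
$$m_{j+1}-m^\natural=e_{j+1}f,\qquad g_{j+1}-h^\natural=e_{j+1}g.$$
The unit vector $f$ is orthogonal to $m_0$, so $|m^*f|\le|(m^\natural-m_0)^*f|\le\rho$. The triangle inequality gives
$$e_{j+1}\sum_{\ell\in T}\frac{|(\beta_\ell^*g)z_\ell^2+x_\ell\,c_\ell^*f|}{|x_\ell|(1+|z_\ell|)}\le\Phi_j(g_{j+1},m_{j+1})+\Phi_j(h^\natural,m^\natural)\le3\Phi_j(h^\natural,m^\natural).$$

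We have $\|x\|\le3\sqrt n$, and $\|z\|\le6\sqrt n$ because $\|m_j\|\le2$. So fewer than $n/20$ rows have $|x_\ell|>20$ or $|z_\ell|>39$. By Lemma 7(b), at most $n/20$ rows have numerator at most $1/200$.

At least $n/10$ rows of $T$ remain, and each contributes at least $1/160000$ to the sum. With (8),
$$e_{j+1}\le4.8\cdot10^8\,\gamma\,e_j\le e_j/2 .\qquad∎$$

## 5. Proof of the Theorem

### Choosing among the candidates

Run Step 6 for $j$ iterations on each set, and normalize each resulting vector. Give each candidate $m'$ the least-squares score
$$\min_g\Big(\sum_{\ell=1}^n|(a_\ell^*g)(c_\ell^*m')-1|^2\Big)^{1/2}.$$
The score is invariant under scaling of $m'$. Output a candidate $\hat m$ of least score, together with its minimizer $\hat h$.

Put $\mu=(ne^k)^{-1/2}$. Except with probability $e^{-k}$, all $|x_\ell|\ge\mu$. Assume this, together with the events of Propositions 2 and 8 and Lemma 7.

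Taking $g=h^\natural$ shows that the candidate from the first good set has score at most $s:=3\sqrt n\,2^{-j}/\mu$. The output therefore satisfies
$$|(\beta_\ell^*\hat h)(c_\ell^*\hat m)-x_\ell|\le s|x_\ell|\qquad\text{for all }\ell. \tag{9}$$

Write $m=\alpha\hat m+\lambda f$, where $\lambda\ge0$ and, if $\lambda>0$, $f$ is a unit vector orthogonal to $\hat m$. Since $\beta_\ell^*h=1$, inequality (9) becomes
$$\big|\beta_\ell^*(\hat h-\alpha h)\,(c_\ell^*\hat m)-\lambda\,c_\ell^*f\big|\le s|x_\ell|.$$
If $\lambda>0$, Lemma 7(c) shows that the left side exceeds $\lambda/2$ on at least $2n/3$ rows. At most $9n/25$ rows have $|x_\ell|>5$. Hence in all cases
$$\|m-\alpha\hat m\|=\lambda\le10s .$$

It follows that $|\alpha c_\ell^*\hat m/x_\ell-1|\le30\sqrt n\,s/\mu$ for all $\ell$. For small $s$ we have $\alpha\neq0$ and
$$\frac{(B\hat h)_\ell}{\alpha w_\ell}=\frac{(\beta_\ell^*\hat h)(c_\ell^*\hat m)}{x_\ell}\cdot\frac{x_\ell}{\alpha\,c_\ell^*\hat m}.$$
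By (9), the first factor is within $s$ of 1. Both error bounds of the Theorem thus hold after $j=O(\log n+k+\log(1/\zeta))$ iterations.

The total failure probability is $O(e^{-k})$. Take $k=\log(1/\eta)+O(1)$ and $c=c_1/2$. Then $k\le c_1n^{1/3}$ for large $\Gamma$, the failure probability is at most $\eta$, and the number of trials is $\operatorname{poly}(1/\eta)$.

### Running time

Everything except Steps 3, 5 and 6 is elementary linear algebra.

*Step 3.* Eliminate $r_\ell=|y_\ell|^2/(b_\ell^*Hb_\ell)$, and choose coordinates on $U$ in which $Q$ is the identity. The feasible matrices $H$ form a convex set with an explicit separation oracle, inside the Frobenius ball of radius $13n$. If $H_0$ has value at most $12n$, then every $H$ with $H_0\preceq H\preceq H_0+\mathrm{Id}$ is feasible. The set then contains a ball of radius $\frac12$. The ellipsoid method finds a feasible point in $\operatorname{poly}(n)$ operations, and we stop it after that many.

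*Step 5.* Run $\operatorname{poly}(n)$ steps of the power method from each coordinate vector, and keep the best result. One of these starting vectors has overlap at least $N^{-1/2}$ with a top singular vector.

*Step 6.* This step minimizes $\|u\|_1$ over an affine subspace of $\mathbb C^T$. Compute its point $u_0$ of least Euclidean norm. If $u_0=0$, we are done. Otherwise the optimum lies between $\|u_0\|_2$ and $\sqrt n\|u_0\|_2$, and a minimizer lies within $\sqrt n\|u_0\|_2$ of $u_0$. The objective is $\sqrt n$-Lipschitz. So $O(n^2)$ projected subgradient steps achieve additive error $\|u_0\|_2$, which is a factor-2 approximation.

None of these bounds depends on the conditioning of $B$ or on the dynamic range of $w$. This completes the proof. ∎
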